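\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\R}{Re}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Pseudospectra and the Katznelson-Tzafriri theorem]{Pseudospectra determine the rate of decay in the Katznelson-Tzafriri theorem on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

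\begin{abstract}
Let $T$ be any power-bounded operator on a Hilbert space. This paper shows that the resolvent norms $\|R(\lambda,T)\|$ on the closed unit disc determine $\|T^n(I-T)\|$, by means of an explicit formula, up to a multiplicative constant and a rescaling of time by any factor greater than $2$. No regularity is required of the resolvent or of the rate of decay. The same is proved for bounded $C_0$-semigroups, and a variant is obtained for arbitrary disc algebra functions of a contraction. The number $2$ is shown to be optimal, the disc cannot be replaced by the circle, and the result fails on Banach spaces. Finally, all rates of decay which can occur when $\sigma(T)=\{1\}$ are identified.
\end{abstract}

\maketitle

\section{Introduction}

A substantial part of the asymptotic theory of operator semigroups has grown out of the following result of Katznelson and Tzafriri \cite{KT}; see \cite{BS} for a survey.

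\begin{thm}\label{KT}
A power-bounded operator $T$ on a complex Banach space satisfies $\|T^n(I-T)\|\to0$ as $n\to\infty$ precisely when its spectrum contains no point of the unit circle $\T$ other than, possibly, $1$.
\end{thm}

It is natural to ask how the rate of decay can be read off from the resolvent. Seifert \cite{Sei}, following the work of Batty and Duyckaerts \cite{BD} and of Borichev and Tomilov \cite{BT} on $C_0$-semigroups, bounded $\|T^n(I-T)\|$ above and below in terms of the growth of $\|R(\e^{\ii\theta},T)\|$ as $\theta\to0$. The two bounds do not match in general, but he showed that on Hilbert space the gap closes when the growth is polynomial. Ng and Seifert \cite{NS} extended this to resolvent growth of positive increase, the corresponding results in continuous time being due to Batty, Chill and Tomilov \cite{BCT} and to Rozendaal, Seifert and Stahn \cite{RSS}; see also \cite{Wak} for criteria involving the resolvent outside the unit disc. All of these theorems identify the rate only when the resolvent grows in a sufficiently regular way.

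The purpose of this paper is to identify the rate for \textsl{every} power-bounded operator on a Hilbert space. The resolvent norms along $\T$ do not suffice for this (Corollary~\ref{circle}). What is needed are the resolvent norms on the whole disc, which is to say the pseudospectra of $T$. With $M:=\sup_{n\ge0}\|T^n\|$, let
\begin{equation}\label{beta}
\beta_n(T):=\sup_{|\lambda|\le1}\left(|\lambda^n(1-\lambda)|-M\frac{1+n|1-\lambda|}{\|R(\lambda,T)\|}\right).
\end{equation}
The main result, Theorem~\ref{main}, states that for every $q>2$ there exists a constant $C$, depending only on $M$ and $q$, such that
\begin{equation}\label{two_sided}
C^{-1}\|T^{\lceil qn\rceil}(I-T)\|\le\beta_n(T)\le\|T^n(I-T)\|,\qquad n\ge1.
\end{equation}
The second inequality is elementary and amounts to testing on approximate eigenvectors. The first shows that, on Hilbert space, approximate eigenvectors are the only cause of slow decay. It follows that if the resolvent of $T$ is dominated in norm by that of another power-bounded operator, then so is its decay (Corollary~\ref{comparison}). The Hilbert space theorems of \cite{Sei} and \cite{NS} are special cases. This should be set against the question of Greenbaum and Trefethen \cite{GT} as to whether pseudospectra determine the behaviour of a matrix, to which Ransford \cite{Ran} gave a strongly negative answer in the absence of a bound on the powers.

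The paper is arranged as follows. Section~\ref{sec:general} proves \eqref{two_sided}, together with an extension suited to larger peripheral spectra. Section~\ref{sec:cont} gives the corresponding formula for bounded $C_0$-semigroups (Theorem~\ref{cont}), and in particular for the quantity $\|T(t)A^{-1}\|$ which measures energy decay for damped waves. Section~\ref{sec:contr} shows that, for a contraction, the pseudospectra control the entire disc algebra calculus at the cost of a square and a logarithm (Theorem~\ref{calculus}). Section~\ref{sec:opt} shows that no $q<2$ is possible in \eqref{two_sided}, whatever function of the resolvent norms is used in place of $\beta_n$ (Theorem~\ref{two}). It also describes all rates of decay for operators with spectrum $\{1\}$ (Theorem~\ref{rates}).

Several of the ideas used have a history. The elementary half of \eqref{two_sided} is the argument of \cite[Theorem~2.4]{Sei} carried out inside the disc, and pseudospectral lower bounds of this type are familiar from \cite{TE}. Applying Parseval's identity to finite pieces of an orbit and pairing them with an adjoint orbit is a device found in \cite{HS}, \cite{BCT} and \cite{Sei}. In particular, Helffer and Sj\"ostrand \cite{HS} bound the norm of a semigroup by the supremum of its resolvent over a half-plane. Here this device is combined with the Cauchy-Green form of the functional calculus, due to Dyn'kin \cite{Dyn}, and the half-plane is replaced by a region bounded by a level curve of the function to be estimated.

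The notation is as follows. All spaces are complex and non-zero, $\B(X)$ is the algebra of bounded operators on $X$, and $\DD$ is the open unit disc. The spectrum and the resolvent set of $T$ are $\sigma(T)$ and $\rho(T)$, and $R(\lambda,T):=(\lambda-T)^{-1}$. By convention, $\|R(\lambda,T)\|=\infty$ for $\lambda\in\sigma(T)$. Area measure is written as $\dd^2\lambda$, and $\partial$, $\db$ are the Wirtinger derivatives. A smooth function $\phi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$ is fixed throughout. The letters $c$ and $C$ denote positive constants which may change from line to line. Two non-negative sequences $(a_n)$ and $(b_n)$ are called \textsl{equivalent} if there exist $C>0$ and an integer $k\ge1$ such that $a_{kn}\le Cb_n$ and $b_{kn}\le Ca_n$ for all $n\ge1$.

\section{General results}\label{sec:general}

Let $T\in\B(X)$ be power-bounded and let $M:=\sup_{n\ge0}\|T^n\|$, so that $\|R(\lambda,T)\|\le M(|\lambda|-1)^{-1}$ for $|\lambda|>1$. A power series $f(\lambda)=\sum_{j\ge0}a_j\lambda^j$ will be called \textsl{admissible} if $L:=\sum_{j\ge1}j|a_j|$ is finite. For such a function and $n\ge1$, let
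$$\beta_n(T,f):=\sup_{|\lambda|\le1}\left(|\lambda^nf(\lambda)|-M\frac{L+n|f(\lambda)|}{\|R(\lambda,T)\|}\right).$$
This number is non-negative because $\sigma(T)\neq\emptyset$, and it reduces to \eqref{beta} for $f(\lambda)=1-\lambda$. It is closely tied to the following condition, in which $K\ge1$ and $\ep>0$:
\begin{equation}\label{cond}
\|R(\lambda,T)\|\le\frac{K}{|\lambda|^n}\left(n+\frac{L}{|f(\lambda)|}\right)\quad\text{if $|\lambda|\le1$ and $|\lambda^nf(\lambda)|\ge\ep$.}
\end{equation}

\begin{prp}\label{lower}
Let $X$ be a Banach space, let $T\in\B(X)$ be power-bounded, let $f$ be admissible and let $n\ge1$. Then $\beta_n(T,f)\le\|T^nf(T)\|$, and \eqref{cond} holds with $K=2M$ for every $\ep>2\beta_n(T,f)$.
\end{prp}

\begin{proof}[\textsc{Proof}]
For $|\lambda|\le1$ one has $\lambda^nf(\lambda)-T^nf(T)=(\lambda-T)V$, where
$$V:=f(\lambda)\sum_{j=0}^{n-1}\lambda^{n-1-j}T^j+\sum_{j=1}^\infty a_j\sum_{k=0}^{j-1}\lambda^{j-1-k}T^{n+k}.$$
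This operator commutes with $T$ and satisfies $\|V\|\le M(L+n|f(\lambda)|)$. If $\lambda\in\sigma(T)$, then $(\lambda-T)V$ is not invertible, so $|\lambda^nf(\lambda)|\le\|T^nf(T)\|$. If $\lambda\in\rho(T)$, then multiplication by the resolvent gives
$$|\lambda^nf(\lambda)|\|R(\lambda,T)\|\le\|T^nf(T)\|\|R(\lambda,T)\|+\|V\|.$$
This proves the first claim. If $|\lambda^nf(\lambda)|>2\beta_n(T,f)$, then by definition $M(L+n|f(\lambda)|)\|R(\lambda,T)\|^{-1}\ge\frac12|\lambda^nf(\lambda)|$, which proves the second.
\end{proof}

The converse rests on the next lemma, which is the only point in this section at which the inner product is needed. It improves by a factor of $k$ on the bound obtained by taking norms in the Cauchy-Green formula.

\begin{lem}\label{key}
Let $X$ be a Hilbert space, let $T\in\B(X)$ be power-bounded, let $F$ be a polynomial and let $k\ge1$ be an integer. Let $\chi$ be a smooth function on $\CC$ which equals $1$ near $\sigma(T)$ and vanishes for $|\lambda|\ge1+2/k$. Suppose that
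$$|F(\lambda)\db\chi(\lambda)|\|R(\lambda,T)\|\le ak^2|\lambda|^{k-1}+u(\lambda),\qquad\lambda\in\rho(T),$$
where $a\ge0$ and $0\le u\in L^1(\CC)$. Then $\|T^{2k-2}F(T)\|\le CM^2(a+\|u\|_1)$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}[\textsc{Proof}]
Let $Q(\lambda):=\frac1k\sum_{j=0}^{k-1}\lambda^{k-1-j}T^j$, fix unit vectors $x,y\in X$ and define the holomorphic function $G$ on $\rho(T)$ by
$$G(\lambda):=F(\lambda)\big(R(\lambda,T)Q(\lambda)x,Q(\lambda)^*y\big).$$
Expand $FQ^2$ in powers of $\lambda$, and then apply Green's theorem to $(1-\chi)G$, which extends by zero to a smooth function on $\CC$. This gives
$$\big(T^{2k-2}F(T)x,y\big)=\frac1{2\pi\ii}\oint_{|\lambda|=4}G(\lambda)\,\dd\lambda=-\frac1\pi\int_\CC G\,\db\chi\,\dd^2\lambda.$$
For $0\le r\le1+2/k$ one has $\|Q(r\e^{\ii\theta})\|\le\e^2M$ and, by Parseval's identity,
$$\frac1{2\pi}\int_0^{2\pi}\|Q(r\e^{\ii\theta})x\|^2\,\dd\theta=\frac1{k^2}\sum_{j=0}^{k-1}r^{2(k-1-j)}\|T^jx\|^2\le\frac{\e^4M^2}{k}.$$
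The same bound holds for $Q(r\e^{\ii\theta})^*y$. By the Cauchy-Schwarz inequality on each circle,
$$\big|\big(T^{2k-2}F(T)x,y\big)\big|\le CM^2\left(ak\int_0^{1+2/k}r^k\,\dd r+\|u\|_1\right),$$
and the remaining integral is at most $3\e^2/k$.
\end{proof}

\begin{prp}\label{upper}
Let $X$ be a Hilbert space, let $T\in\B(X)$ be power-bounded, let $f$ be admissible and let $q>2$. Suppose that \eqref{cond} holds for some $n\ge1$, $K\ge1$ and $\ep>0$. Then
$$\|T^Nf(T)\|\le CK\left(\ep+\frac Ln\right)$$
for all integers $N\ge qn$, where $C$ depends only on $M$ and $q$. If $f(\lambda)=1-\lambda$, then the term $L/n$ may be omitted.
\end{prp}

\begin{proof}[\textsc{Proof}]
It suffices to prove that $\|T^Nf(T)\|\le CK\ep$ when $f$ is a polynomial of degree at most $n$, condition \eqref{cond} holds with some number $L\ge\sum_jj|a_j|$, and one of the following is true:
$$\text{(a)}\quad\ep\ge L/n;\qquad\qquad\text{(b)}\quad f(\lambda)=1-\lambda\ \text{ and }\ L=1.$$
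Indeed, let $p$ be the Taylor polynomial of order $n$ of an admissible function $f$. Then $|f-p|\le L/n$ on $\overline\DD$ and $\|T^N(f-p)(T)\|\le ML/n$. If $|\lambda|\le1$ and $|\lambda^np(\lambda)|\ge\ep+2L/n$, then $|\lambda^nf(\lambda)|\ge\ep+L/n$, so \eqref{cond} gives $\|R(\lambda,T)\|\le2Kn|\lambda|^{-n}$. Thus case (a) applies to $p$, with $2K$ and $\ep+2L/n$ in place of $K$ and $\ep$.

Assume then that (a) or (b) holds, and set
$$g(\lambda):=\lambda^nf(\lambda),\qquad w(\lambda):=n+\frac L{|f(\lambda)|},\qquad\delta:=2\e^2\ep.$$
On the disc $\Delta:=\{|\lambda|\le1+2/n\}$ one has $|\lambda|^n\le\e^2$ and $|f'(\lambda)|\le\e^2L$. In particular, $|f(\lambda)|\ge2\ep$ if $\lambda\in\Delta$ and $|g(\lambda)|\ge\delta$. The first step is to show that
\begin{equation}\label{extended}
\|R(\lambda,T)\|\le CK|\lambda|^{-n}w(\lambda)\quad\text{if $\lambda\in\Delta$ and $|g(\lambda)|\ge\delta$.}
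\end{equation}
Only points $\lambda=r\zeta$ with $r>1$ and $\zeta\in\T$ need to be considered. If $|f(\zeta)|\ge\frac12|f(\lambda)|$, then \eqref{cond} applies at $\zeta$, and the resolvent identity gives
$$\|R(\lambda,T)\|\le(1+M)\|R(\zeta,T)\|\le2(1+M)Kw(\lambda).$$
Otherwise $\frac12|f(\lambda)|<|f(\lambda)-f(\zeta)|\le\e^2L(r-1)$, and hence $\|R(\lambda,T)\|\le M(r-1)^{-1}\le2\e^2Mw(\lambda)$. This proves \eqref{extended}.

Now let $k:=\min\{n,\lceil(N-2n)/3\rceil\}$, so that $cn\le k\le n$ and $2n+3k-2\le N$, and define
$$F(\lambda):=\lambda^{n+k}g(\lambda),\qquad\chi(\lambda):=\phi\big(|g(\lambda)|/\delta\big)\,\phi\big(n(|\lambda|-1)\big).$$
The function $\chi$ is smooth and supported in $\Delta$. It equals $1$ near $\sigma(T)$, since \eqref{cond} forces $|g|<\ep$ on $\sigma(T)$. Moreover $|\db\chi|\le C|g'/g|1_E+Cn1_{E'}$, where
$$E:=\{\lambda\in\Delta:\delta\le|g(\lambda)|\le2\delta\},\quad E':=\{\lambda\in\Delta:|\lambda|\ge1+\tfrac1n,\ |g(\lambda)|\le2\delta\}.$$
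On $E'$ the resolvent has norm at most $Mn$. On $E$ it satisfies \eqref{extended}, and $|g'(\lambda)/g(\lambda)|\le Cw(\lambda)/|\lambda|$. Since $|F(\lambda)|\le2\delta|\lambda|^{n+k}$ on both sets,
\begin{equation}\label{density}
|F(\lambda)\db\chi(\lambda)|\|R(\lambda,T)\|\le CK\ep|\lambda|^{k-1}\big(n^2+w(\lambda)^21_E(\lambda)\big).
\end{equation}

In case (a), $w\le2n$ on $E$. In case (b), $w(\lambda)\le3n$ unless $|1-\lambda|<1/(2n)$. At these remaining points $w(\lambda)\le2|1-\lambda|^{-1}$ and $\frac12\le|\lambda|^n\le2$, so those which lie in $E$ belong to the annulus $\delta/2\le|1-\lambda|\le4\delta$. The integral of $|1-\lambda|^{-2}$ over this annulus is $2\pi\log8$. In either case, therefore, \eqref{density} shows that Lemma~\ref{key} applies with $a+\|u\|_1\le CK\ep$. Hence $\|T^{2n+3k-2}f(T)\|\le CK\ep$, and the result follows from power-boundedness.
\end{proof}

The main result is now within reach. It makes no assumption about the spectrum.

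\begin{thm}\label{main}
Let $X$ be a Hilbert space, let $T\in\B(X)$ be power-bounded and let $q>2$. There exists a constant $C$, depending only on $M$ and $q$, such that
$$C^{-1}\|T^N(I-T)\|\le\beta_n(T)\le\|T^n(I-T)\|$$
for all integers $n\ge1$ and $N\ge qn$. Furthermore, for every admissible function $f$,
$$C^{-1}\|T^Nf(T)\|-\frac Ln\le\beta_n(T,f)\le\|T^nf(T)\|.$$
\end{thm}

\begin{proof}[\textsc{Proof}]
Combine Propositions~\ref{lower} and~\ref{upper} and let $\ep$ decrease to $2\beta_n(T,f)$.
\end{proof}

\begin{rem}
Thus $(\|T^n(I-T)\|)$ is always equivalent to the non-increasing sequence $(\beta_n(T))$. If $\beta_{2n}(T)\ge c\beta_n(T)$ for all $n\ge1$, then the two are comparable without any rescaling of time. The two propositions also give a necessary and sufficient condition for an arbitrary prescribed rate. Given any non-increasing function $\omega:(0,\infty)\to(0,\infty)$, one has $\|T^n(I-T)\|=O(\omega(cn))$ for some $c>0$ if and only if there exist $c,C>0$ and $K\ge1$ such that \eqref{cond} holds for all $n\ge1$ with $f(\lambda)=1-\lambda$ and $\ep=C\omega(cn)$.
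\end{rem}

\begin{cor}\label{comparison}
Let $T$ be a power-bounded operator on a Hilbert space, let $S$ be a power-bounded operator on a Banach space, and suppose that $\|R(\lambda,T)\|\le B\|R(\lambda,S)\|$ for some $B\ge1$ and all $\lambda\in\overline\DD$. Then, for every $q>2$,
$$\|T^{\lceil qn\rceil}(I-T)\|\le CB\|S^n(I-S)\|,\qquad n\ge1,$$
where $C$ depends only on $q$ and on the power bounds of $S$ and $T$.
\end{cor}

\begin{proof}[\textsc{Proof}]
Let $f(\lambda)=1-\lambda$. By Proposition~\ref{lower} applied to $S$, the operator $T$ satisfies \eqref{cond} with $K=2B\sup_{j\ge0}\|S^j\|$ for every $\ep>2\|S^n(I-S)\|$. Now apply Proposition~\ref{upper}.
\end{proof}

For instance, if $\|R(\lambda,T)\|\le B\dist(\lambda,\sigma(T))^{-1}$, then $S$ may be taken to be normal with $\sigma(S)=\sigma(T)$, and the rate of decay is determined by the spectrum alone. The earlier Hilbert space results are also obtained by taking $S$ to be normal.

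\begin{ex}\label{known}
Let $T$ be a power-bounded operator on a Hilbert space with $\sigma(T)\cap\T=\{1\}$. Suppose that $\|R(\e^{\ii\theta},T)\|\le m(|\theta|)$ for $0<|\theta|\le\pi$, where $m\ge1$ is continuous and decreasing. Necessarily $m(\theta)\ge\theta^{-1}$. Let $S$ be a normal operator whose spectrum is the closure of
$$\left\{r\e^{\ii\theta}:0<|\theta|\le\pi,\ 0\le r\le1-\frac1{2m(|\theta|)}\right\}.$$
If $\lambda=r\e^{\ii\theta}\in\overline\DD\backslash\sigma(S)$, a Neumann series gives $\|R(\lambda,T)\|\le2m(|\theta|)\le\|R(\lambda,S)\|$. Suppose now that $m$ has positive increase, in the sense that $m(\theta)/m(\vartheta)\ge c(\vartheta/\theta)^\alpha$ for some $c,\alpha>0$ and all $0<\theta\le\vartheta\le\pi$. Then
$$\|S^n(I-S)\|\le\frac1n+\sup_{0<\vartheta\le\pi}\vartheta\,\e^{-n/(2m(\vartheta))}=O\big(m^{-1}(n)\big),$$
and Corollary~\ref{comparison} gives $\|T^n(I-T)\|=O(m^{-1}(n))$. This is the upper bound of \cite{NS} and, for $m(\theta)=C\theta^{-\alpha}$, that of \cite[Theorem~3.10]{Sei}.
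\end{ex}

\section{The continuous-time case}\label{sec:cont}

Let $A$ be the generator of a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, and let $M:=\sup_{t\ge0}\|T(t)\|$ and $R_1:=R(1,A)$. As in \cite{BCT} and \cite{RSS}, there are three quantities of interest, according to whether the resolvent is singular at infinity, at zero or at both. They are the norms of $T(t)f(A)$, where
\begin{equation}\label{three}
f(\lambda)=\frac1{1-\lambda},\qquad f(\lambda)=\frac\lambda{1-\lambda}\qquad\text{or}\qquad f(\lambda)=\frac\lambda{(1-\lambda)^2},
\end{equation}
so that $f(A)$ is $R_1$, $AR_1$ or $AR_1^2$. If $0\in\rho(A)$, the first of these quantities is comparable to $\|T(t)A^{-1}\|$. Let $w_t(\lambda):=t+2$ in the first case and $w_t(\lambda):=t+2+|\lambda|^{-1}$ in the other two, and define
$$\beta_t(A,f):=\sup\left\{|f(\lambda)|\left(\e^{t\R\lambda}-\frac{Mw_t(\lambda)}{\|R(\lambda,A)\|}\right)_{\!+}:\R\lambda\le0,\ f(\lambda)\ne0\right\}.$$

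\begin{thm}\label{cont}
Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$, let $f$ be as in \eqref{three} and let $q>2$. There exists a constant $C$, depending only on $M$ and $q$, such that
$$C^{-1}\|T(qt)f(A)\|\le\beta_t(A,f)\le\|T(t)f(A)\|,\qquad t\ge4.$$
Suppose furthermore that $A'$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$, bounded by $M'$, on a Banach space, and that $\|R(\lambda,A)\|\le B\|R(\lambda,A')\|$ for some $B\ge1$ whenever $\R\lambda\le0$. Then $\|T(qt)f(A)\|\le CBM'\|S(t)f(A')\|$ for all $t\ge4$.
\end{thm}

\begin{proof}[\textsc{Proof}]
Fix $t\ge4$ and let $g(\lambda):=\e^{\lambda t}f(\lambda)$. Suppose that $\R\lambda\le0$ and $f(\lambda)\ne0$. Then $f(\lambda)-f(A)=f(\lambda)(\lambda-A)D$, where $D$ is $R_1$, $\lambda^{-1}R_1$ or $R_1+(\lambda^{-1}-1)R_1^2$, respectively. Hence $g(\lambda)-T(t)f(A)=(\lambda-A)V$ with
$$V:=f(\lambda)\left(\int_0^t\e^{\lambda(t-s)}T(s)\,\dd s+T(t)D\right).$$
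Since $\|T(t)R_1^j\|\le M$ for $j=1,2$, one has $\|V\|\le M|f(\lambda)|w_t(\lambda)$. Exactly as in Proposition~\ref{lower}, and on any Banach space, it follows that $\beta_t(A,f)\le\|T(t)f(A)\|$ and that the condition
\begin{equation}\label{cond_cont}
\|R(\lambda,A)\|\le K\e^{-t\R\lambda}w_t(\lambda)\quad\text{if $\R\lambda\le0$ and $|g(\lambda)|\ge\ep$}
\end{equation}
holds with $K=2M$ for every $\ep>2\beta_t(A,f)$. In the situation of the final statement it therefore holds with $K=2BM'$ for every $\ep>2\|S(t)f(A')\|$. It remains to show that \eqref{cond_cont}, with $K\ge1$, implies $\|T(qt)f(A)\|\le CK\ep$.

Let $H:=\{\R\lambda\le2/t\}$ and $\delta:=8\e^2\ep$. On $H$ one has $|1-\lambda|\ge\frac12$, so $f$ is bounded and $|g'/g|\le2w_t$ there. Moreover,
\begin{equation}\label{ext_cont}
\|R(\lambda,A)\|\le CK\e^{-t\R\lambda}w_t(\lambda)\quad\text{if $\lambda\in H$ and $|g(\lambda)|\ge\delta$.}
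\end{equation}
Indeed, let $\lambda=\xi+\ii\eta$ be such a point with $\xi>0$. If $f(0)=0$ and $|\eta|\le\xi$, then $\|R(\lambda,A)\|\le M/\xi\le2Mw_t(\lambda)$. In all other cases $|f(\ii\eta)|\ge\frac18|f(\lambda)|\ge\ep$ and $w_t(\ii\eta)\le2w_t(\lambda)$, so \eqref{ext_cont} follows from \eqref{cond_cont} and the inequality $\|R(\lambda,A)\|\le(1+M)\|R(\ii\eta,A)\|$.

Let $h:=\min\{1,(q-2)/3\}\,t$ and define
$$F(\lambda):=\e^{\lambda(t+h)}g(\lambda),\qquad\chi(\lambda):=\phi\big(|g(\lambda)|/\delta\big)\,\phi(t\R\lambda).$$
Then $\chi=1$ near $\sigma(A)$. With $E:=\{\lambda\in H:\delta\le|g(\lambda)|\le2\delta\}$, the argument which gave \eqref{density} now gives
$$|F(\lambda)\db\chi(\lambda)|\|R(\lambda,A)\|\le CK\ep\,\e^{h\R\lambda}\big(t^2+w_t(\lambda)^21_E(\lambda)\big)$$
on $H\cap\rho(A)$. Here $w_t(\lambda)\le3t$ unless $f(0)=0$ and $|\lambda|<1/t$. In that case $w_t(\lambda)\le3/|\lambda|$, and $c\delta\le|\lambda|\le C\delta$ if $\lambda\in E$. Thus
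\begin{equation}\label{dens_cont}
|F(\lambda)\db\chi(\lambda)|\|R(\lambda,A)\|\le CK\ep t^2\e^{h\R\lambda}+u(\lambda),\qquad\|u\|_1\le CK\ep.
\end{equation}

Next let $Q(\lambda):=\frac1h\int_0^h\e^{\lambda(h-s)}T(s)\,\dd s$, fix unit vectors $x,y\in X$ and set $G(\lambda):=F(\lambda)(R(\lambda,A)Q(\lambda)x,Q(\lambda)^*y)$. Then $\|Q(\lambda)\|\le\e^2M$ on $H$. By Plancherel's theorem and the Cauchy-Schwarz inequality,
\begin{equation}\label{planch}
\int_\RR\|Q(\xi+\ii\eta)x\|\|Q(\xi+\ii\eta)^*y\|\,\dd\eta\le\frac{2\pi\e^4M^2}h,\qquad\xi\le\frac2t.
\end{equation}
For $\R\lambda>0$, Fubini's theorem gives
$$Q(\lambda)^2R(\lambda,A)x=\int_{-2h}^\infty\e^{-\lambda s}\kappa(s)T(s+2h)x\,\dd s,$$
where $h^2\kappa(s)$ is the area of $\{(s_1,s_2)\in[0,h]^2:s_1+s_2\le s+2h\}$. The function $\kappa$ is continuous on $\RR$ and equals $1$ on $[0,\infty)$. By \eqref{planch} and Fourier inversion,
$$\frac1{2\pi\ii}\int_{\R\lambda=2/t}\e^{\lambda s}\big(Q(\lambda)^2R(\lambda,A)x,y\big)\,\dd\lambda=\big(T(s+2h)x,y\big),\qquad s\ge0.$$
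Now $f(\lambda)=\int\e^{\lambda s}\,\dd\mu(s)$ for $\R\lambda<1$ and $f(A)=\int T(s)\,\dd\mu(s)$, where $\mu$ is the measure $\e^{-s}\dd s$, $\e^{-s}\dd s-\delta_0$ or $(s-1)\e^{-s}\dd s$ on $[0,\infty)$, respectively. Another application of Fubini's theorem therefore yields
\begin{equation}\label{line}
\big(T(2t+3h)f(A)x,y\big)=\frac1{2\pi\ii}\int_{\R\lambda=2/t}G(\lambda)\,\dd\lambda.
\end{equation}

If $\lambda\in H$ and $\chi(\lambda)\ne1$, then $|g(\lambda)|>\delta$ or $\R\lambda>1/t$. The set of such points is contained in a vertical strip, and it is bounded away from $0$ if $f(0)=0$. Hence $F$, $\db\chi$ and the resolvent are bounded on it. By \eqref{planch}, the smooth function $(1-\chi)G$ and its $\db$-derivative $-G\db\chi$ are integrable over $H$. Also $\chi=0$ on the boundary of $H$. Apply Green's theorem on rectangles whose horizontal sides tend to infinity, chosen so that the integrals of $|(1-\chi)G|$ along these sides tend to zero. This shows that the right-hand side of \eqref{line} equals $-\frac1\pi\int_HG\db\chi\,\dd^2\lambda$. By \eqref{dens_cont} and \eqref{planch}, its modulus is at most
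$$CK\ep\left(\frac{t^2}h\int_{-\infty}^{2/t}\e^{h\xi}\,\dd\xi+1\right)\le CK\ep.$$
Since $2t+3h\le qt$, the proof is complete.
\end{proof}

\section{Arbitrary functions of a contraction}\label{sec:contr}

For a contraction $T$ on a Hilbert space, the operator $f(T)$ is defined for all $f$ in the disc algebra $A(\DD)$, and von Neumann's inequality $\|f(T)\|\le\|f\|_\infty$ holds for scalar as well as for matrix-valued $f$; see \cite{SNF}. This section shows that the resolvent norms control $f(T)$ even when $f$ has no smoothness at all. For $\lambda\in\overline\DD$, let $\kappa(\lambda):=(1-|\lambda|)\|R(\lambda,T)\|$ if $\lambda\in\rho(T)$ and $\kappa(\lambda):=\infty$ if $\lambda\in\sigma(T)$.

The proof of the next lemma is modelled on Wolff's proof of the corona theorem (see \cite[Chapter~VIII]{Gar}) and uses an inequality of Uchiyama (see \cite[Appendix~3]{Nik}). The function $\Psi$ appearing in it is, up to an additive constant, the inverse of the characteristic function of \cite{SNF}.

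\begin{lem}\label{wolff}
Let $T$ be a contraction on a Hilbert space $X$, let $f\in A(\DD)$ with $\|f\|_\infty\le1$, and let $\ep>0$ and $P\ge1$. Suppose that $\kappa(\lambda)\le P$ whenever $\lambda\in\overline\DD$ and $|f(\lambda)|\ge\ep$. Then $\|f(T)^2\|\le CP\ep^2\log(2+\ep^{-1})$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}[\textsc{Proof}]
The set $\{\lambda\in\overline\DD:|f(\lambda)|\ge\ep\}$ is a compact subset of $\rho(T)$. Hence the hypothesis persists, with $2\ep$ and $2P$, if $T$ is replaced by $rT$ with $r<1$ close to $1$ and $f$ is replaced by a nearby polynomial in the unit ball of $A(\DD)$. It may therefore be assumed that $\|T\|<1$ and that $f$ is a polynomial. Write $\ell:=\log(2+\ep^{-1})$ and $R:=R(\lambda,T)$.

Let $D:=(I-T^*T)^{1/2}$, $D_*:=(I-TT^*)^{1/2}$ and $\Psi(\lambda):=DRD_*$. The operator $\left(\begin{smallmatrix}T&D_*\\D&-T^*\end{smallmatrix}\right)$ on $X\oplus X$ is unitary and maps $(RD_*x,x)$ to $(\lambda RD_*x,\Psi(\lambda)x-T^*x)$. Thus
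$$\|\Psi(\lambda)x-T^*x\|^2=\|x\|^2+(1-|\lambda|^2)\|RD_*x\|^2.$$
Since $RD_*^2R^*=(1-|\lambda|^2)RR^*+\lambda R+\bar\lambda R^*-I$, one has $\|RD_*\|^2\le(1-|\lambda|^2)\|R\|^2+2\|R\|$ for $\lambda\in\overline\DD\cap\rho(T)$. Therefore $\|\Psi(\lambda)\|\le2+2\kappa(\lambda)$. Fix unit vectors $x,y\in X$ and let
$$u(\lambda):=\lambda D_*(I-\lambda T^*)^{-1}x,\quad v(\lambda):=D(I-\bar\lambda T)^{-1}y,\quad w(\lambda):=\Psi(\lambda)u(\lambda).$$
Then $u$ and $w$ are holomorphic where defined, $v$ is antiholomorphic, and
\begin{equation}\label{w_bound}
\|w\|\le2\|u\|\ \text{ on $\T$},\qquad\|w\|\le4P\|u\|\ \text{ on $\overline\DD\cap\{|f|\ge\ep\}$}.
\end{equation}
With $\int_\T$ denoting the mean over $\T$, Parseval's identity and a telescoping sum give $\int_\T\|u\|^2=\int_\T\|v\|^2=1$. The identities
$$D^2=(I-\lambda T^*)+T^*(\lambda-T),\qquad D_*^2=(I-\lambda T^*)+(\lambda-T)T^*$$
show that $(I-\lambda T^*)^{-1}D^2RD_*^2(I-\lambda T^*)^{-1}-R$ extends holomorphically to a neighbourhood of $\overline\DD$. Hence, by Cauchy's formula,
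\begin{equation}\label{rep}
\big(f(T)^2x,y\big)=\int_\T f^2\,(w,v).
\end{equation}

Recall Green's formula
\begin{equation}\label{green}
\int_\T h=h(0)+\int_\DD\partial\db h\,\dd\nu,\qquad\dd\nu:=\frac2\pi\log\frac1{|\lambda|}\,\dd^2\lambda,
\end{equation}
for smooth functions $h$ on $\overline\DD$. For $h=\|v\|^2$ it gives $\int\|\db v\|^2\,\dd\nu\le1$. Let $\tau:=\ep^{-1}|f'|1_{\{\ep\le|f|\le4\ep\}}$ and $\varphi:=(2\ell)^{-1}\log(1+|f|^2/\ep^2)$. Then $0\le\varphi\le1$ on $\overline\DD$, and
$$\partial\db\varphi=\frac{\ep^2|f'|^2}{2\ell(\ep^2+|f|^2)^2}\ge\frac{c\tau^2}\ell.$$
Moreover $\partial\db(\e^\varphi\|u\|^2)=\e^\varphi(\|u\|^2\partial\db\varphi+\|u'+u\partial\varphi\|^2)$, and there is an analogous identity for $v$. So \eqref{green} gives
\begin{equation}\label{carleson}
\int_\DD\tau^2\big(\|u\|^2+\|v\|^2\big)\,\dd\nu\le C\ell,\qquad\int_\DD\tau^2\|w\|^2\,\dd\nu\le CP^2\ell,
\end{equation}
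the second estimate following from the first and \eqref{w_bound}.

Next fix a smooth function $\psi_0:\CC\to[0,1]$ which has compact support in $\{1<|z|<4\}$ and equals $1$ on $\{2\le|z|\le3\}$, and let $\psi:=\psi_0(f/\ep)$. Then $|\partial\psi|\le C\tau$ and $|\partial\db\psi|\le C\tau^2$. The function $\psi^2\|w\|^2$ extends by zero to a smooth function on $\overline\DD$, and
$$\partial\db\big(\psi^2\|w\|^2\big)\ge\psi^2\|w'\|^2-C\psi\tau\|w\|\|w'\|-C\tau^2\|w\|^2\ge\tfrac12\psi^2\|w'\|^2-C\tau^2\|w\|^2.$$
By \eqref{w_bound}, \eqref{green} and \eqref{carleson},
\begin{equation}\label{cacc}
\int_\DD\psi^2\|w'\|^2\,\dd\nu\le CP^2\ell.
\end{equation}

Finally, let $H:=\ep^2H_0(f/\ep)$, where $H_0(z):=z^2(1-\phi(|z|-1))$. Then $|H-f^2|\le9\ep^2$, so replacing $f^2$ by $H$ in \eqref{rep} changes the integral by at most $18\ep^2$. Since $H_0$ is holomorphic off the annulus $2\le|z|\le3$, one has $|\db H|\le C\ep^2\psi\tau$ and $|\partial\db H|\le C\ep^2\tau^2$. The function $h:=H\cdot(w,v)$ extends by zero to a smooth function on $\overline\DD$ with $h(0)=0$. As $(w,v)$ is holomorphic,
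$$|\partial\db h|\le C\ep^2\big(\tau^2\|w\|\|v\|+\psi\tau\|w'\|\|v\|+\tau\|w\|\|\db v\|\big).$$
By \eqref{green}, \eqref{carleson}, \eqref{cacc} and the Cauchy-Schwarz inequality, $|\int_\T h|\le CP\ep^2\ell$, and the result follows.
\end{proof}

\begin{thm}\label{calculus}
Let $T$ be a contraction on a Hilbert space, let $f\in A(\DD)$ with $\|f\|_\infty\le1$, and let
$$\gamma:=\sup\left\{|f(\lambda)|-\frac2{\kappa(\lambda)}:\lambda\in\DD\cup\sigma(T)\right\}.$$
Write $\Lambda(s):=s\log(2+s^{-1})$ for $s>0$ and $\Lambda(0):=0$. Then, for an absolute constant $C$,
$$\gamma\le\|f(T)\|\qquad\text{and}\qquad\|f(T)^2\|\le C\Lambda(\gamma).$$
If $S$ is another Hilbert space contraction and $\|R(\lambda,T)\|\le B\|R(\lambda,S)\|$ on $\overline\DD$ for some $B\ge1$, then $\|f(T)^2\|\le CB\Lambda(\|f(S)\|)$.
\end{thm}

\begin{proof}[\textsc{Proof}]
For $\lambda\in\sigma(T)$, approximation by polynomials gives $|f(\lambda)|\le\|f(T)\|$. For $\lambda\in\DD$, the function $z\mapsto(f(\lambda)-f(z))/(\lambda-z)$ has norm at most $2(1-|\lambda|)^{-1}$ in $A(\DD)$. By von Neumann's inequality and the argument of Proposition~\ref{lower}, it follows that $0\le\gamma\le\|f(T)\|\le1$. If $2\gamma<\ep\le4$, $\lambda\in\overline\DD$ and $|f(\lambda)|\ge\ep$, then $\kappa(\lambda)\le4/\ep$. Apply Lemma~\ref{wolff} with $P=4/\ep$ and let $\ep$ decrease to $2\gamma$. The last claim follows in the same way, with $2\|f(S)\|<\ep\le4$ and $P=4B/\ep$.
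\end{proof}

\begin{rem}
Applied to $\lambda^nf(\lambda)$, the theorem bounds $\|T^nf(T)\|$ from below and $\|T^{2n}f(T)^2\|$ from above for every $f\in A(\DD)$. The square cannot be removed from the last claim. Let $J_N$ be the nilpotent shift on $\CC^N$, let $T:=J_{N+1}$, and let $S$ be the direct sum of $J_N$ and a normal operator with spectrum $\frac12\overline\DD$. The block triangular form of $J_{N+1}$ gives $\|R(\lambda,T)\|\le3\|R(\lambda,S)\|$ for all $\lambda$, whereas $\|T^N\|=1$ and $\|S^N\|=2^{-N}$. Whether the logarithm is needed is left open.
\end{rem}

\section{Optimality and the possible rates of decay}\label{sec:opt}

Theorem~\ref{main} involves a Hilbert space, a rescaling of time and the resolvent inside the disc. This section shows that each of these is necessary. The first is quickly dealt with. By \cite[Theorem~3.6]{Sei}, for every $\alpha>2$ there is a power-bounded operator $T$ on a Banach space such that $\sigma(T)\cap\T=\{1\}$, $\|R(\e^{\ii\theta},T)\|=O(|\theta|^{-\alpha})$ and
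$$\limsup_{n\to\infty}\|T^n(I-T)\|\left(\frac n{\log n}\right)^{1/\alpha}>0.$$
As in Example~\ref{known}, its resolvent is dominated on $\overline\DD$ by that of a normal contraction $S$ with $\|S^n(I-S)\|=O(n^{-1/\alpha})$. Hence $\beta_n(T)\le\beta_n(S)=O(n^{-1/\alpha})$, and both Theorem~\ref{main} and Corollary~\ref{comparison} fail for $T$, for every value of $q$.

The next result shows that no formula involving only resolvent norms can reduce the rescaling factor below $2$. The endpoint $q=2$ is not decided here.

\begin{thm}\label{two}
There exist Hilbert space contractions $S$ and $T$ such that $\|R(\lambda,S)\|=\|R(\lambda,T)\|$ for all $\lambda\in\CC$, $\sigma(T)\cap\T=\{1\}$ and, for every $q\in(0,2)$,
$$\limsup_{n\to\infty}\frac{\|T^{\lceil qn\rceil}(I-T)\|}{\|S^n(I-S)\|}=\infty.$$
\end{thm}

\begin{proof}[\textsc{Proof}]
First fix $q\in(1,2)$, let $b:=2/q$ and choose $r\in(0,1)$ so close to $1$ that
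$$\log(1/r)<\eta:=\min\{b(1-r),\,b-1-\log b\}.$$
For $N\ge2$ let $J:=J_N$, $a:=1-1/N$ and $\ep:=r^N/(3N^2)$. Let $W$ be the nilpotent weighted shift on $\CC^{2N}$ whose middle weight is $\ep$ and whose other $2N-2$ weights equal $a$. Let $Z$ be a normal operator with spectrum $r\overline\DD$, and set $U:=J\oplus Z$ and $V:=U\oplus W$. These are contractions of spectral radius $r$.

The operators $U$ and $V$ have the same resolvent norms. To see this it suffices, by the circular symmetry of weighted shifts, to show that $\|R(s,W)\|\le y:=\|R(s,J)\|$ for real $s\ge r$. Testing on the sum of the first two basis vectors gives $y\ge s^{-1}+\frac12s^{-2}$, and the Neumann series gives $y\le Ns^{-1}r^{1-N}$. Hence
$$y-\frac1s\ge\frac y{2s+1}\qquad\text{and}\qquad\ep y\le\frac1{N(2s+1)}.$$
The entries of $R(s,aJ)$ are non-negative and bounded by those of $aR(s,J)+(1-a)s^{-1}I$, so
$$\|R(s,aJ)\|\le y-\frac{y-s^{-1}}N\le y-\ep y^2.$$
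The matrix $R(s,W)$ is block triangular, with both diagonal blocks equal to $R(s,aJ)$ and with an off-diagonal block of norm at most $\ep y^2$. Thus $\|R(s,W)\|\le y$, as claimed.

Let $t:=bN$. Then $\|\e^{t(Z-I)}\|=\e^{-b(1-r)N}$ and
$$\|\e^{t(J-I)}\|\le\e^{-t}\sum_{j<N}\frac{t^j}{j!}\le\e^{-t}b^N\e^{t/b}=\e^{-(b-1-\log b)N},$$
so $\|\e^{t(U-I)}\|\le\e^{-\eta N}$. On the other hand $qt=2N$, and the corner entry of $\e^{2N(W-I)}$ together with Stirling's formula gives
$$\|\e^{qt(V-I)}\|\ge\e^{-2N}\frac{(2N)^{2N-1}}{(2N-1)!}a^{2N-2}\ep\ge cN^{-5/2}r^N.$$
By the choice of $r$, the ratio of $\|\e^{qt(V-I)}\|$ to $\|\e^{t(U-I)}\|$ tends to infinity with $N$.

Now let $q_j\in(1,2)$ increase to $2$. By the above there exist $t_j>0$ and contractions $U_j$, $V_j$, with equal resolvent norms and with spectral radius less than $1$, such that
$$\|\e^{q_jt_j(V_j-I)}\|>j\gamma_j,\qquad\text{where}\quad\gamma_j:=\|\e^{t_j(U_j-I)}\|\in(0,1].$$
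Let $\theta_1:=1$ and $\theta_{j+1}:=\theta_j\gamma_j/2$. For integers $n_j\ge10t_j/\theta_j$, consider
$$S_j:=\e^{\ii\theta_j}\left(I+\frac{t_j}{n_j}(U_j-I)\right),\qquad T_j:=\e^{\ii\theta_j}\left(I+\frac{t_j}{n_j}(V_j-I)\right).$$
These are again contractions with equal resolvent norms and with spectral radius less than $1$. Both lie within $\theta_j/5$ of $\e^{\ii\theta_j}I$, so $I-S_j$ and $I-T_j$ have norm at most $2\theta_j$ and are bounded below by $\theta_j/3$. By Euler's formula for the exponential, an increasing sequence $(n_j)$ may be chosen inductively so that
$$\|S_j^{n_j}\|\le2\gamma_j,\qquad\|T_j^{\lceil q_jn_j\rceil}\|\ge j\gamma_j,\qquad\|S_k^{n_j}\|\le\theta_j\gamma_j\quad(k<j).$$
The orthogonal sums $S:=\bigoplus_jS_j$ and $T:=\bigoplus_jT_j$ have equal resolvent norms. Since $\|I-T_j\|\to0$, the spectrum of $T$ is $\{1\}\cup\bigcup_j\sigma(T_j)$. Considering separately the summands with $k<j$, $k=j$ and $k>j$ gives $\|S^{n_j}(I-S)\|\le4\theta_j\gamma_j$. Finally $\|T^{\lceil qn_j\rceil}(I-T)\|\ge j\theta_j\gamma_j/3$ as soon as $q_j\ge q$, and the result follows.
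\end{proof}

It remains to see how irregular the rates described by Theorem~\ref{main} can be. If $T\ne I$ and $\sigma(T)=\{1\}$, then
\begin{equation}\label{esterle}
\liminf_{n\to\infty}n\|T^n(I-T)\|>0
\end{equation}
by a theorem of Esterle \cite{Est}; see also \cite[Theorem~2.2]{KMOT}. Using functions of the Volterra operator, Lyubich \cite{Lyu} realised the rate $n^{-1}$ with spectrum $\{1\}$, and L\'eka \cite{Lek} realised the rates $n^{-s}$ for $\frac12<s<1$, answering a question of Zem\'anek. Slowly decaying semigroups with empty spectrum are constructed in \cite{CNV}. Matrix-valued functions of the Volterra operator turn out to give every rate compatible with Theorem~\ref{KT} and \eqref{esterle}.

\begin{lem}\label{block}
Let $0<\xi\le1/32$ and let $\tau\ge1/\xi$ be an integer. There exists a Hilbert space contraction $T$ with $\sigma(T)=\{1\}$ such that $\|I-T\|\le4\xi$, $\|T^\tau(I-T)\|\ge\xi/10$ and $\|T^n(I-T)\|\le9/n$ for all $n\ge96\tau$.
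\end{lem}

\begin{proof}[\textsc{Proof}]
Let $N:=\lceil2\xi\tau\rceil\le3\xi\tau$ and $J:=J_N$. For $\zeta\in\CC$ write $p:=\R((1+\ii)\zeta)$ and $B(\zeta):=\zeta^2J-(1+\ii)\zeta I$. Let $\Omega$ be the intersection of the disc $\{|\zeta|^2\le p\}$ with the closed sector $|\arg\zeta|\le\pi/8$. This is a compact convex set with non-empty interior which has $0$ and $1$ on its boundary. For $\zeta\in\Omega$ one has $|\zeta|\le\sqrt2$, $p\ge|\zeta|/2$ and $\|B(\zeta)\|\le\min\{4,3|\zeta|\}$, and also
$$\|\e^{tB(\zeta)}\|\le\e^{-tp}\sum_{j<N}\frac{(t|\zeta|^2)^j}{j!}\le1,\qquad t\ge0.$$
If $|\zeta|\le\frac14$, the middle term is at most $\e^{-tp/2}$. If $|\zeta|>\frac14$, it is at most $2^N\e^{-tp/2}$, and $p\ge\frac18$. In both cases, for $t\ge32N$,
$$\|B(\zeta)\e^{tB(\zeta)}\|\le3|\zeta|\e^{-t|\zeta|/8}\le9/t.$$

By Carath\'eodory's theorem there is a homeomorphism $\psi\in A(\DD)$ of $\overline\DD$ onto $\Omega$ with $\psi(1)=0$. Let $\Phi(z):=\exp(\xi B(\psi(z)))$ and $G_n:=\Phi^n(I-\Phi)$, so that $G_n=-\int_{n\xi}^{(n+1)\xi}B(\psi)\e^{tB(\psi)}\,\dd t$. The above estimates give
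\begin{equation}\label{symbol}
\|\Phi\|_\infty\le1,\qquad\|G_0\|_\infty\le4\xi,\qquad\|G_n\|_\infty\le9/n\quad(n\ge96\tau).
\end{equation}
The matrix $B(1)$ is bounded below by $\sqrt2-1$, and $\|\e^{\xi B(1)}-I-\xi B(1)\|\le3\xi^2$. So $I-\e^{\xi B(1)}$ is bounded below by $\xi/4$. Testing on a constant vector gives
$$\|\e^{tB(1)}\|=\|\e^{t(J-I)}\|\ge\e^{-t}\sum_{j\ge0}\frac{t^j}{j!}\left(1-\frac jN\right)=1-\frac tN.$$
Thus $\|G_\tau(\psi^{-1}(1))\|\ge\xi/8$, and by continuity $\|G_\tau(z_0)\|>\xi/10$ for some $z_0\in\DD$.

For $s>0$, the Volterra integration operator $V_s$ on $L^2(0,s)$ is quasinilpotent and satisfies $V_s+V_s^*\ge0$. So $Y_s:=(I-V_s)(I+V_s)^{-1}$ is a contraction with spectrum $\{1\}$. Let $\mu:=(1-z_0)/(1+z_0)$ and $x_s(t):=\e^{t/\mu}$. Then $\R\mu>0$ and $(\mu-V_s)x_s$ is the constant function $\mu$. Since $Y_s-z_0=(1+z_0)(I+V_s)^{-1}(\mu-V_s)$, it follows that $\|(Y_s-z_0)x_s\|=o(\|x_s\|)$ as $s\to\infty$. Approximating $G_\tau$ by polynomials now shows that $\|G_\tau(Y_s)\|\ge\xi/10$ for some large $s$. Let $T:=\Phi(Y_s)$. This is a triangular operator matrix whose diagonal entries $\exp(-\xi(1+\ii)\psi(Y_s))$ have spectrum $\{1\}$, so $\sigma(T)=\{1\}$. The remaining claims follow from \eqref{symbol} and von Neumann's inequality.
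\end{proof}

\begin{thm}\label{rates}
For a non-increasing sequence $(a_n)_{n\ge1}$ of positive numbers, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $a_n\to0$ as $n\to\infty$ and $\inf_{n\ge1}na_n>0$;
\item[(ii)] $(a_n)$ is equivalent to $(\|T^n(I-T)\|)$ for some Hilbert space contraction $T$ with $\sigma(T)=\{1\}$;
\item[(iii)] $(a_n)$ is equivalent to $(\|T^n(I-T)\|)$ for some power-bounded Banach space operator $T$ with $\sigma(T)=\{1\}$.
\end{enumerate}
\end{thm}

\begin{proof}[\textsc{Proof}]
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{KT} and \eqref{esterle}. Suppose that (i) holds and, after multiplying by a constant, that $a_n\ge1/n$ for all $n\ge1$. For $j\ge5$ let $\xi_j:=2^{-j}$, and let $\tau_j$ be the largest $n$ for which $a_n\ge\xi_j$, so that $\tau_j\ge1/\xi_j$. Let $T_j$ be the operator given by Lemma~\ref{block} for $\xi_j$ and $\tau_j$, and let $T:=\bigoplus_jT_j$. Then $T$ is a contraction, and $\sigma(T)=\{1\}$ because $\|I-T_j\|\to0$.

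If $a_n<1/16$, choose $j\ge5$ with $\xi_j\le a_n<2\xi_j$. Then $n\le\tau_j$ and hence $\|T^n(I-T)\|\ge a_n/20$. For the reverse estimate let $n\ge1$ and $j\ge5$. If $\tau_j\le n$, then $\|T_j^{96n}(I-T_j)\|\le1/n\le a_n$. If $\tau_j>n$, then $\|I-T_j\|\le4\xi_j\le4a_n$. Thus $\|T^{96n}(I-T)\|\le4a_n$, and (ii) follows.
\end{proof}

In particular, for every $s\in(0,1]$ there is a Hilbert space contraction with spectrum $\{1\}$ for which $\|T^n(I-T)\|$ is comparable to $n^{-s}$. The final result explains why Theorem~\ref{main} has to look inside the disc.

\begin{cor}\label{circle}
There exist Hilbert space contractions $S$ and $T$ with $\sigma(S)\cap\T=\sigma(T)\cap\T=\{1\}$ such that
$$2\|R(\zeta,T)\|\le\|R(\zeta,S)\|\le4\|R(\zeta,T)\|,\qquad\zeta\in\T,$$
but the sequences $(\|S^n(I-S)\|)$ and $(\|T^n(I-T)\|)$ are not equivalent.
\end{cor}

\begin{proof}[\textsc{Proof}]
Let $a_n:=1/j!$ for $j!\le n<(j+1)!$ and let $T$ be as in Theorem~\ref{rates}(ii). The function $d(\zeta):=\|R(\zeta,T)\|^{-1}$ maps $\T$ into $[0,2]$, has Lipschitz constant at most $1$ and vanishes only at $1$. Let $S$ be a normal operator with spectrum $\{(1-d(\zeta)/2)\zeta:\zeta\in\T\}$. Then $\dist(\zeta,\sigma(S))\le d(\zeta)/2$. If $\zeta,\zeta'\in\T$ and $s:=|\zeta-(1-d(\zeta')/2)\zeta'|$, then $d(\zeta')\le2s$ and $|\zeta-\zeta'|\le2s$, so $d(\zeta)\le4s$. This proves the resolvent estimates.

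Since $S$ is normal, the sequence $b_n:=\|S^n(I-S)\|$ is logarithmically convex. Suppose that $a_{kn}\le Cb_n$ and $b_{kn}\le Ca_n$ for all $n\ge1$. For large $j$, let $n_1:=k\,j!$, $n_2:=(j+1)!/(2k)$ and $n_3:=k\,(j+1)!$. Then
$$\frac{b_{n_2}}{b_{n_1}}\ge\frac1{C^2}\qquad\text{and}\qquad\frac{b_{n_3}}{b_{n_2}}\le\frac{C^2}{j+1}.$$
As $(n_3-n_2)/(n_2-n_1)$ remains bounded when $j\to\infty$, this contradicts logarithmic convexity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} C.J.K. Batty, R. Chill and Y. Tomilov, Fine scales of decay of operator semigroups, \emph{J. Eur. Math. Soc.} 18 (2016), 853--929.

\bibitem{BD} C.J.K. Batty and T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, \emph{J. Evol. Equ.} 8 (2008), 765--780.

\bibitem{BS} C.J.K. Batty and D. Seifert, Some developments around the Katznelson-Tzafriri theorem, \emph{Acta Sci. Math. (Szeged)} 88 (2022), 53--84.

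\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010), 455--478.

\bibitem{CNV} M. Callewaert, L. Neyt and J. Vindas, Optimal decay of semi-uniformly stable operator semigroups with empty spectrum, arXiv:2507.20376.

\bibitem{Dyn} E.M. Dyn'kin, An operator calculus based on the Cauchy-Green formula, \emph{Zap. Nauchn. Sem. LOMI} 30 (1972), 33--39.

\bibitem{Est} J. Esterle, Quasimultipliers, representations of $H^\infty$, and the closed ideal problem for commutative Banach algebras, in \emph{Radical Banach Algebras and Automatic Continuity}, Lecture Notes in Math. 975, Springer, 1983, 66--162.

\bibitem{Gar} J.B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GT} A. Greenbaum and L.N. Trefethen, Do the pseudospectra of a matrix determine its behavior?, Technical Report TR 93-1371, Cornell University, 1993.

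\bibitem{HS} B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.

\bibitem{KMOT} N. Kalton, S. Montgomery-Smith, K. Oleszkiewicz and Y. Tomilov, Power-bounded operators and related norm estimates, \emph{J. London Math. Soc.} 70 (2004), 463--478.

\bibitem{KT} Y. Katznelson and L. Tzafriri, On power bounded operators, \emph{J. Funct. Anal.} 68 (1986), 313--328.

\bibitem{Lek} Z. L\'eka, Time regularity and functions of the Volterra operator, \emph{Studia Math.} 220 (2014), 1--14.

\bibitem{Lyu} Yu. Lyubich, The single-point spectrum operators satisfying Ritt's resolvent condition, \emph{Studia Math.} 145 (2001), 135--142.

\bibitem{NS} A.C.S. Ng and D. Seifert, Optimal rates of decay in the Katznelson-Tzafriri theorem for operators on Hilbert spaces, \emph{J. Funct. Anal.} 279 (2020), 108799.

\bibitem{Nik} N.K. Nikol'ski\u{\i}, \emph{Treatise on the Shift Operator}, Springer, 1986.

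\bibitem{Ran} T. Ransford, On pseudospectra and power growth, \emph{SIAM J. Matrix Anal. Appl.} 29 (2007), 699--711.

\bibitem{RSS} J. Rozendaal, D. Seifert and R. Stahn, Optimal rates of decay for operator semigroups on Hilbert spaces, \emph{Adv. Math.} 346 (2019), 359--388.

\bibitem{Sei} D. Seifert, Rates of decay in the classical Katznelson-Tzafriri theorem, \emph{J. Anal. Math.} 130 (2016), 329--354.

\bibitem{SNF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic Analysis of Operators on Hilbert Space}, second edition, Springer, 2010.

\bibitem{TE} L.N. Trefethen and M. Embree, \emph{Spectra and Pseudospectra}, Princeton University Press, 2005.

\bibitem{Wak} M. Wakaiki, Characterization of decay rates for discrete operator semigroups, arXiv:2412.19534.

\end{thebibliography}

\end{document}
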